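\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LG}{\mathcal{L}^G}
\newcommand{\eps}{\varepsilon}
\newcommand{\clco}{\mathop{\overline{\mathrm{co}}}\nolimits}
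\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NA}{NA}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The equivariant Bishop-Phelps property]{Characterizations of the equivariant Bishop-Phelps property for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, Doucha, Jung and Raunig proved that, for a compact group $G$, the $G$-Bishop-Phelps property implies the Radon-Nikod\'ym property, and they asked about the converse. We show that the converse holds exactly when $G$ has at most two elements, and we identify the missing condition. If the identity component of $G$ is central (for instance, if $G$ is finite, profinite or abelian), then the $G$-Bishop-Phelps property is equivalent to the Radon-Nikod\'ym property together with a finite-dimensional condition on each non-reflexive isotypic component. For an arbitrary compact group this condition is sufficient and a first-order relaxation of it is necessary. In particular, reflexive spaces have the $G$-Bishop-Phelps property for every compact $G$. Two actions of $O(2)$ show that, for general compact groups, no characterization in terms of the Radon-Nikod\'ym property, multiplicities and reflexivity of the isotypic components is possible.
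\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Bourgain \cite{Bo}, a Banach space $X$ has the Radon-Nikod\'ym property (RNP) if and only if it has the Bishop-Phelps property: for every bounded closed absolutely convex set $C\subseteq X$ and every Banach space $Y$, the operators $T\colon X\to Y$ for which $\sup_{x\in C}\|Tx\|$ is attained are dense. Suppose now that a group $G$ acts by linear isometries on $X$ and $Y$. Restricting to invariant sets and equivariant operators, one obtains the \emph{$G$-Bishop-Phelps property} ($G$-BP) of Dantas, Doucha, Jung and Raunig \cite{DDJR}.

The first main theorem of \cite{DDJR} is one half of an equivariant Bourgain theorem. It says that, for compact $G$, the $G$-BP implies strong $G$-dentability and hence the RNP. The other half was left open there for every non-trivial group, and \cite[Section 8]{DDJR} asks for a strongly $G$-dentable space with the RNP and without the $G$-BP. The closest earlier positive result is due to Dantas, Falc\'o and Jung \cite{DFJ}. They obtained density from the RNP for \emph{invariant} operators, which corresponds to a trivial action on $Y$. For general equivariant operators, \cite[Section 7]{DDJR} treats the unit ball of $\ell_1$, operators from reflexive spaces into $c_0$, and actions with strong transitivity or cocompactness properties.

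It turns out that the RNP is not enough. An equivariant perturbation cannot detect an isotypic component of $X$ that does not occur in $Y$, so a maximizing sequence may escape to infinity inside that component. This is harmless if the component is reflexive, or if the escaping part can be removed by averaging over a stabilizer. To describe the second possibility, let $G\times\{\pm1\}$ act in the obvious way. We call an irreducible real representation $V_\sigma$ \emph{linearizable in $X$} if, for every $x\in X$ whose orbit spans a finite-dimensional space, each vector of $V_\sigma$ fixed by the stabilizer of $x$ is the image of $x$ under an equivariant operator $X\to V_\sigma$.

\medskip
\noindent\textbf{Main results.}
\begin{enumerate}
\item Let $G$ be compact with central identity component. Then $X$ has the $G$-BP if and only if $X$ has the RNP and every $\sigma$ with non-reflexive isotypic component $X_\sigma$ is linearizable in $X$. For every compact $G$ this condition is sufficient, and a first-order relaxation of it is necessary (Theorem \ref{thm:main}).
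\item Let $G$ be locally compact. The RNP implies the $G$-BP for all $G$-Banach spaces if and only if $|G|\leq2$. For compact $G$, the same is true with strong $G$-dentability in place of the RNP (Corollary \ref{cor:groups}).
\item For every compact $G$, every reflexive $G$-Banach space has the $G$-BP. If $G$ is compact and infinite, then $X\oplus F$ has the $G$-BP for all finite-dimensional $G$-spaces $F$ if and only if $X$ has the RNP and all $X_\sigma$ are reflexive (Corollaries \ref{cor:reflexive} and \ref{cor:stable}).
\item The assumption on the identity component in (1) cannot be removed. There are two $O(2)$-Banach spaces with the RNP that have the same multiplicities and whose non-reflexive components have the same type, and exactly one of them has the $O(2)$-BP (Theorem \ref{thm:O2}).
\end{enumerate}

Sections \ref{sec:prelim} and \ref{sec:def} contain the background, the new definitions and a short counterexample which already answers the question from \cite{DDJR}. Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. The characterizations are assembled in Section \ref{sec:char}. Section \ref{sec:O2} is devoted to $O(2)$, and Section \ref{sec:summary} records what remains open.

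\section{Preliminaries}\label{sec:prelim}

Banach spaces are real and groups are Hausdorff. A \emph{$G$-Banach space} is a Banach space with a continuous action of $G$ by linear isometries, and $\LG(X,Y)$ is the space of bounded equivariant operators. We call $C\subseteq X$ \emph{admissible} if it is nonempty, bounded, closed, absolutely convex and $G$-invariant. We write $\NA^G_C(X,Y)$ for the set of $T\in\LG(X,Y)$ such that $\sup_{x\in C}\|Tx\|$ is attained. Thus $X$ has the $G$-BP when $\NA^G_C(X,Y)$ is dense in $\LG(X,Y)$ for all admissible $C$ and all $G$-Banach spaces $Y$. This property is preserved by equivariant isomorphisms.

The space $X$ is \emph{strongly $G$-dentable} if, for every nonempty bounded invariant $D\subseteq X$ and every $\eps>0$, there is a finite union $B$ of open $\eps$-balls centered in $D$ such that $D\not\subseteq\clco(G\cdot(D\setminus B))$.

\begin{theorem}[{\cite[Section 3.2 and Theorem 4.1]{DDJR}}]\label{thm:DDJR}
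For compact $G$, the $G$-BP implies strong $G$-dentability, and strong $G$-dentability implies the RNP.
\end{theorem}

Reflexive spaces and separable duals have the RNP, and the RNP passes to finite direct sums. We use two classical properties of a space $X$ with the RNP; see \cite{DU,Ph,Bo}.
\begin{itemize}
\item[(R1)] If $\mu$ is a finite measure, every operator $L_1(\mu)\to X$ has the form $a\mapsto\int ah\,d\mu$ with $h\in L_\infty(\mu;X)$.
\item[(R2)] If $D\subseteq X$ is nonempty and bounded, the functionals that determine slices of $D$ of arbitrarily small diameter are dense in $X^*$.
\end{itemize}

All our counterexamples use the numbers $r_n=n/(n+1)$ and the following observation.

\begin{lemma}\label{lem:face}
Let $D\subseteq X$ be bounded, and let $\varphi\in X^*$ and $c\in\clco D$ satisfy $\varphi(c)=\sup\varphi(D)$. If $D'\subseteq D$ and $\sup\varphi(D\setminus D')<\varphi(c)$, then $c\in\clco D'$.
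\end{lemma}

\begin{proof}
In a sequence of convex combinations of $D$ converging to $c$, the total weight of $D\setminus D'$ tends to zero. Discard these terms and renormalize.
\end{proof}

\noindent\textbf{Notation.} Let $G$ be compact and put $\Gamma=G\times\{\pm1\}$. Every $G$-Banach space is a $\Gamma$-Banach space under $(g,\omega)x=\omega gx$. The equivariant operators are unchanged, and the admissible sets are the nonempty bounded closed convex $\Gamma$-invariant sets. Integrals over compact groups are taken with respect to Haar probability measure. For $a\in L_1(\Gamma)$ and a closed subgroup $H\leq\Gamma$, put
\[
\pi(a)x=\int_\Gamma a(\gamma)\,\gamma x\,d\gamma,\qquad P_Hx=\int_H hx\,dh .
\]
The range of $P_H$ is the space $X^H$ of $H$-fixed vectors. A vector is \emph{$G$-finite} if its orbit spans a finite-dimensional space.

The letter $\sigma$ denotes an irreducible real representation of $\Gamma$, up to equivalence, on a Euclidean space $V_\sigma$. Only those in which $(1,-1)$ acts as $-I$ occur in $G$-Banach spaces, and we identify these with the irreducible real representations of $G$. For a subspace $W\subseteq V_\sigma$, let
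\[
\T_\sigma(W)=\Span\{\gamma\mapsto\ip{\gamma w}{v}: w\in W,\ v\in V_\sigma\},\qquad \T_\sigma=\T_\sigma(V_\sigma).
\]
A \emph{trigonometric polynomial} $k$ is a finite sum of elements of the spaces $\T_\sigma$, and $\spec k$ is the set of those $\sigma$ for which its component is nonzero.

We need the following standard parts of Peter-Weyl theory \cite{HM,HR}. There is a central function $e_\sigma\in\T_\sigma$ such that $P_\sigma=\pi(e_\sigma)$ is an equivariant projection onto the \emph{isotypic component} $X_\sigma$, the sum of all invariant subspaces isomorphic to $V_\sigma$. We have $P_\sigma P_\tau=0$ for $\sigma\neq\tau$, and $\pi(a)=\pi(a)P_\sigma=P_\sigma\pi(a)$ for $a\in\T_\sigma$. The $G$-finite vectors are dense in $X$. A \emph{kernel} is a nonnegative central trigonometric polynomial of integral one. The algebra $L_1(\Gamma)$ has an approximate identity consisting of kernels \cite[(28.53)]{HR}, and along it $\pi(k)x\to x$ for every $x$. For a kernel $k$, the operator $\pi(k)$ is an equivariant contraction that maps every admissible set into itself.

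\section{Definitions, basic properties and examples}\label{sec:def}

\subsection{Linearizable representations}
Let $G$ be compact and $X$ be a $G$-Banach space. We denote by $\g_\sigma$ the Lie algebra of the closed subgroup $\sigma(G)$ of $O(V_\sigma)$, and by $\Gamma_x$ the stabilizer of $x\in X$ in $\Gamma$. For a subspace $W\subseteq V_\sigma$, we write $\g_\sigma W=\Span\{\xi w:\xi\in\g_\sigma,\ w\in W\}$. Put
\[
W_\sigma(x)=\{Ax:A\in\LG(X,V_\sigma)\}.
\]
This is a subspace of $V_\sigma^{\Gamma_x}$, and it is zero exactly when $P_\sigma x=0$.

\begin{definition}
We say that $\sigma$ is
\begin{enumerate}
\item \emph{linearizable in $X$} if $V_\sigma^{\Gamma_x}=W_\sigma(x)$ for every $G$-finite $x\in X$;
\item \emph{weakly linearizable in $X$} if $V_\sigma^{\Gamma_x}\subseteq W_\sigma(x)+\g_\sigma W_\sigma(x)$ for every $G$-finite $x\in X$.
\end{enumerate}
\end{definition}

Finite-dimensional invariant subspaces are ranges of equivariant projections, by averaging. Hence both conditions depend only on which finite-dimensional representations embed into $X$, that is, on the multiplicities in $\{0,1,\dots,\infty\}$.

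\begin{lemma}\label{lem:central}
If the identity component $G_0$ of $G$ is central, the two notions coincide.
\end{lemma}

\begin{proof}
Since $G$ is compact, $\sigma(G_0)$ is the identity component of $\sigma(G)$. So every $\xi\in\g_\sigma$ is an equivariant operator on $V_\sigma$, and $\xi W_\sigma(x)\subseteq W_\sigma(x)$.
\end{proof}

We shall apply these conditions to functionals. For $x^*\in X^*$, let $W_\sigma(x^*)$ be the space of all $w\in V_\sigma$ such that $\ip{w}{\cdot}=x^*\circ B$ for some $B\in\LG(V_\sigma,X)$.

\begin{lemma}\label{lem:transfer}
Let $x^*\in X^*$ and $H=\{\gamma\in\Gamma:x^*\circ\gamma=x^*\}$. For every $\sigma$ there is a $G$-finite $x\in X$ such that $V_\sigma^{\Gamma_x}=V_\sigma^H$ and $W_\sigma(x)\subseteq W_\sigma(x^*)$.
\end{lemma}

\begin{proof}
For a finite-dimensional invariant subspace $E\subseteq X$, let $H_E$ be the stabilizer of $x^*|_E$. As $E$ increases, these closed subgroups decrease to $H$. The spaces $V_\sigma^{H_E}$ increase, so they are eventually equal to a subspace $V_0\subseteq V_\sigma^H$. Let $w\in V_\sigma^H$ and $\eps>0$. By compactness, eventually $H_E\subseteq\{\gamma:|\gamma w-w|<\eps\}$, and then $|P_{H_E}w-w|\leq\eps$. Hence $V_0=V_\sigma^H$.

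Fix $E$ with $V_\sigma^{H_E}=V_\sigma^H$, give it an invariant inner product, and let $x\in E$ represent $x^*|_E$. Then $\Gamma_x=H_E$. If $A\in\LG(X,V_\sigma)$ and $B=(A|_E)^*$, then $\ip{Ax}{v}=x^*(Bv)$ for all $v$. Thus $Ax\in W_\sigma(x^*)$.
\end{proof}

\subsection{Strong $G$-dentability does not imply the $G$-BP}

\begin{proposition}\label{prop:dent}
For compact $G$, strong $G$-dentability is equivalent to the RNP.
\end{proposition}

\begin{proof}
In view of Theorem \ref{thm:DDJR}, suppose that $X$ has the RNP. Let $D$ be nonempty, bounded and invariant, and let $\eps>0$. Take a slice $S=\{z\in D:x^*(z)>\alpha\}$ of diameter less than $\eps/2$, and $x\in S$. The orbit $Gx$ is compact, so $G\cdot S$ lies in a finite union $B$ of open $\eps$-balls centered in $Gx$. Then $G\cdot(D\setminus B)$ misses $S$. Its closed convex hull lies in $\{x^*\leq\alpha\}$ and so does not contain $x$.
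\end{proof}

\begin{proposition}\label{prop:counter}
Let $G$ be a locally compact group with at least three elements. There is a Hilbert $G$-space $\mathcal H$ such that $X=\mathcal H\oplus_1\ell_1$, with the trivial action on $\ell_1$, fails the $G$-BP.
\end{proposition}

\begin{proof}
We need $\mathcal H$ without nonzero fixed vectors, a unit vector $a\in\mathcal H$, and $\kappa>0$ such that $\|ga+a\|\geq\kappa$ for all $g$. If $G$ is not compact, take $\mathcal H=L_2(G)$ and $a\geq0$. If $G$ is compact, let $\mathcal H$ consist of the functions of mean zero in $L_2(G)$. Since $|G|\geq3$, there is a continuous function with minimum $0$, maximum $1$ and mean less than $1/2$. Subtracting its mean and approximating uniformly, we obtain a continuous $G$-finite $a\in\mathcal H$ with $\max a\neq-\min a$, which we normalize. Then $-a$ lies outside the compact set $Ga$, as required.

Let $C=\clco\{\pm(r_nga,e_n):g\in G,\ n\in\N\}$, where $(e_n)$ is the basis of $\ell_1$, and let $T\colon X\to\mathcal H$ be the projection. Take $S\in\LG(X,\mathcal H)$ with $\|S-T\|<\kappa/8$. As $\mathcal H$ has no nonzero fixed vectors, $S$ vanishes on $\ell_1$. Put $b=S(a,0)$ and $\lambda=\|b\|>0$, so that $\sup_{x\in C}\|Sx\|=\lambda$.

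Suppose that $\|Sc\|=\lambda$ for some $c\in C$. The distance between $Gb$ and $-Gb$ exceeds $\kappa/2$. Replacing $c$ by $-c$ if necessary, we may therefore assume that $\dist(Sc,-Gb)\geq\kappa/4$. Then $\ip{-gb}{Sc}\leq\lambda^2-\kappa^2/32$ for all $g$, while $\ip{r_ngb}{Sc}\leq r_n\lambda^2$. Lemma \ref{lem:face}, applied to $\ip{S\,\cdot}{Sc}$, gives
\[
c\in\clco\{(r_nga,e_n):g\in G,\ n\geq k\}\quad\text{for every }k.
\]
So the coordinates of the $\ell_1$-part of $c$ sum to one and all vanish, which is impossible.
\end{proof}

The smallest instance is $G=\mathbb Z_3$ acting on $\R^2\oplus_1\ell_1$ by rotations of the plane. For non-compact groups even a Hilbert space can fail the $G$-BP, so compactness is needed in the positive results below.

\begin{example}
Let $G$ be the discrete group of finitely supported signed permutations, acting on $\ell_2$. Then $\LG(\ell_2,\ell_2)=\R I$. Let $C$ be the closed convex hull of the orbits of the vectors $r_nn^{-1/2}(e_1+\dots+e_n)$, so that $\sup_{x\in C}\|x\|=1$. If $c\in C$ had norm one, Lemma \ref{lem:face} would give $\|c\|_\infty\leq k^{-1/2}$ for every $k$. Hence $\NA^G_C(\ell_2,\ell_2)=\{0\}$.
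\end{example}

\section{Consequences of the Radon-Nikod\'ym property}\label{sec:suff}

This section is devoted to the following theorem. No separability or metrizability is assumed.

\begin{theorem}\label{thm:suff}
Let $G$ be compact and $X$ be a $G$-Banach space with the RNP. Suppose that every $\sigma$ for which $X_\sigma$ is not reflexive is linearizable in $X$. Then $\NA^G_C(X,Y)$ is residual in $\LG(X,Y)$ for every admissible $C$ and every $G$-Banach space $Y$.
\end{theorem}

Throughout the section, $X$ has the RNP, and $C$ and $Y$ are fixed. After scaling, $C\subseteq B_X$. Linearizability is used only at the very end.

\subsection{Generic equivariant operators}
For $T\in\LG(X,Y)$ and $\delta>0$, put
\[
f(T)=\sup_{x\in C}\|Tx\|,\qquad \Sigma(T,\delta)=\{(x,y^*)\in C\times B_{Y^*}:y^*(Tx)>f(T)-\delta\}.
\]
A property of pairs $(x,y^*)$ holds \emph{near the maximum of $T$} if it holds on some $\Sigma(T,\delta)$. For a fixed property, the set of such $T$ is open, because $\Sigma(S,\delta/2)\subseteq\Sigma(T,\delta)$ when $\|S-T\|\leq\delta/4$.

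We also use the estimate behind Lindenstrauss' perturbation method \cite{Li}. If $R\in\LG(X,Y)$, $t>0$ and $(x_0,y_0^*)\in\Sigma(T,\delta)$, then
\begin{equation}\label{eq:gain}
y^*(Rx)>y_0^*(Rx_0)-2\delta/t\qquad\text{for all }(x,y^*)\in\Sigma(T+tR,\delta).
\end{equation}
Indeed, $f(T)+t\,y^*(Rx)>f(T+tR)-\delta>f(T)+t\,y_0^*(Rx_0)-2\delta$.

The first lemma confines the maximum, up to a small error, to finitely many isotypic components.

\begin{lemma}\label{lem:freq}
Let $\V\subseteq\LG(X,Y)$ be nonempty and open, let $\Lambda_0$ be a finite set of irreducible representations, and let $\eta>0$. There are a kernel $k$ and a nonempty open set $\V'\subseteq\V$ such that $\|k*e_\sigma-e_\sigma\|_1<\eta$ for $\sigma\in\Lambda_0$, and $y^*(S\pi(k)x)>f(S)-\eta$ near the maximum of each $S\in\V'$.
\end{lemma}

\begin{proof}
Fix $T\in\V$. Choose $t>0$ such that $t\|T\|<\eta/4$ and $\V$ contains the closed ball of radius $t\|T\|$ about $T$. Choose $\delta>0$ with $\delta+2\delta/t<\eta/2$, and $(x_0,y_0^*)\in\Sigma(T,\delta)$. A kernel $k$ far enough along the approximate identity satisfies the first requirement, and also $y_0^*(Rx_0)>f(T)-\delta$ for $R=T\pi(k)$.

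By \eqref{eq:gain}, $y^*(Rx)>f(T)-\eta/2$ near the maximum of $T+tR$. The same holds for all $S$ in an open neighborhood $\V'\subseteq\V$ of $T+tR$ on which $\|S-T\|<\eta/4$. Near the maximum of such an $S$, we get $y^*(S\pi(k)x)>f(T)-3\eta/4\geq f(S)-\eta$.
\end{proof}

Next we isolate the part of $x$ that equivariant perturbations can detect through $y^*$. Put $c_{y^*,y}(\gamma)=y^*(\gamma^{-1}y)$, and define
\[
U(x,y^*)\colon Y\to X,\qquad U(x,y^*)y=\pi(c_{y^*,y})x .
\]
For $u^*\in X^*$ and $y\in Y$, the operator $R_{u^*,y}x=\int u^*(\gamma x)\gamma^{-1}y\,d\gamma$ is equivariant and has norm at most $\|u^*\|\|y\|$. It satisfies
\begin{equation}\label{eq:dual}
y^*(R_{u^*,y}x)=u^*(U(x,y^*)y).
\end{equation}
If $y\in Y_\sigma$, then $c_{y^*,y}$ belongs to the finite-dimensional space $\T_\sigma$.

Let $\OO(\sigma,\eps)$ be the set of $T$ for which there is a finite-dimensional subspace $E\subseteq X$ such that $U(x,y^*)(B_{Y_\sigma})\subseteq E+\eps B_X$ near the maximum of $T$.

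\begin{lemma}\label{lem:compact}
Each $\OO(\sigma,\eps)$ is open and dense.
\end{lemma}

\begin{proof}
Only density needs a proof. We start with a version of the Bourgain-Stegall argument \cite{Bo,St}.

\smallskip\noindent\textbf{Claim.} For fixed $y\in Y$ and $\tau>0$, there is a dense set of operators $S$ such that $\{U(x,y^*)y:(x,y^*)\in\Sigma(S,\delta)\}$ has diameter less than $\tau$ for some $\delta>0$.

Given $T$, apply (R2) in $X\oplus\R$ to the set of all $(U(x,y^*)y,\,y^*(Tx))$ with $(x,y^*)\in C\times B_{Y^*}$. Approximating the functional $(0,1)$ and rescaling, we find arbitrarily small $u^*$ such that $(u^*,1)$ determines slices of arbitrarily small diameter. By \eqref{eq:dual}, $S=T+R_{u^*,y}$ is as claimed.

\smallskip
Suppose that a nonempty open set $\V_0$ misses $\OO(\sigma,\eps)$. We construct nonempty open sets $\V_0\supseteq\V_1\supseteq\cdots$, and vectors $y_j\in B_{Y_\sigma}$ and $z_j\in X$, such that
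\begin{itemize}
\item $\|z_j-z_l\|>3\eps/4$ for $l<j$;
\item $\|U(x,y^*)y_j-z_j\|<\eps/8$ near the maximum of every $S\in\V_j$.
\end{itemize}
At step $j$, let $E=\Span\{z_l:l<j\}$. Take a closed ball in $\V_{j-1}$ with center $T$ and radius $t>0$, and put $\delta=t\eps/8$. Since $T\notin\OO(\sigma,\eps)$, there are $(x_0,y_0^*)\in\Sigma(T,\delta)$, $y_j\in B_{Y_\sigma}$ and $u^*\in B_{X^*}$ vanishing on $E$ such that $u^*(U(x_0,y_0^*)y_j)>\eps$. By \eqref{eq:gain} and \eqref{eq:dual},
\[
u^*(U(x,y^*)y_j)>3\eps/4
\]
near the maximum of $T+tR_{u^*,y_j}$. So this holds for all operators in a nonempty open subset of $\V_{j-1}$. In that subset choose $S$ as in the Claim, for $y_j$ and $\tau=\eps/8$. Let $z_j$ be a value of $U(x,y^*)y_j$ on a sufficiently small $\Sigma(S,\delta')$, and let $\V_j$ be a sufficiently small neighborhood of $S$. Both requirements are met.

For every $m$, an operator in $\V_m$ now yields a single pair $(x,y^*)$ for which the vectors $\pi(c_{y^*,y_j})x$, $j\leq m$, are $\eps/2$-separated. Since $\|x\|\leq1$, the functions $c_{y^*,y_j}$ are $\eps/2$-separated in the compact unit ball of $(\T_\sigma,\|\cdot\|_\infty)$. This is impossible for large $m$.
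\end{proof}

\begin{proposition}\label{prop:generic}
There is a residual set $\mathcal R\subseteq\LG(X,Y)$ with the following property. For every $T\in\mathcal R$ there are kernels $k_n$ such that, with $\Lambda=\bigcup_n\spec k_n$,
\begin{enumerate}
\item[(i)] $\pi(k_n)P_\sigma\to P_\sigma$ in norm for every $\sigma\in\Lambda$;
\item[(ii)] for every $n$, $y^*(T\pi(k_n)x)>f(T)-1/n$ near the maximum of $T$;
\item[(iii)] $T\in\OO(\sigma,\eps)$ for all $\sigma\in\Lambda$ and $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the Banach-Mazur game, two players alternately choose the terms of a decreasing sequence of nonempty open sets. A set is residual if the second player can force the intersection to lie in it \cite[Theorem 8.33]{Ke}. At move $n$, let the second player apply Lemma \ref{lem:freq} to the set just played, with $\eta=1/n$ and $\Lambda_0=\bigcup_{j<n}\spec k_j$. This gives $k_n$ and $\V'$. The reply is the intersection of $\V'$ with the finitely many dense open sets $\OO(\sigma,1/n)$, $\sigma\in\Lambda_0\cup\spec k_n$. Every $T$ lying in all the replies satisfies (i)--(iii).
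\end{proof}

\subsection{Passing to the limit}\label{sub:limit}
Fix $T\in\mathcal R$, with $(k_n)$ and $\Lambda$ as above. Choose $(x_i,y_i^*)\in C\times B_{Y^*}$ with $y_i^*(Tx_i)\to f(T)$, and a free ultrafilter $\UU$ on $\N$. Put
\[
y^*=w^*\text{-}\lim_\UU y_i^*,\qquad x^*=T^*y^*,\qquad H=\{\gamma\in\Gamma:x^*\circ\gamma=x^*\}.
\]

\begin{lemma}\label{lem:limit}
The following statements hold.
\begin{enumerate}
\item If $\sigma\in\Lambda$ and $c\in\T_\sigma(W_\sigma(x^*))$, then $\pi(c)x_i$ converges in norm along $\UU$.
\item $\lim_\UU x^*(\pi(k_n)x_i)\geq f(T)-1/n$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All limits in $i$ are along $\UU$. Fix $\sigma\in\Lambda$, and let $D_i\colon Y_\sigma\to X$ be the restriction of $U(x_i,y_i^*-y^*)$. These operators have norm at most $2$ and rank at most $\dim\T_\sigma$. For $y\in Y_\sigma$, the functions $c_{y_i^*-y^*,y}\in\T_\sigma$ tend to zero pointwise, and hence uniformly. Thus $D_iy\to0$.

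By (iii), the sequence $U(x_i,y_i^*)y$ is relatively compact, so it converges. Hence so does $U(x_i,y^*)y$. In other words, $\pi(c)x_i$ converges for every $c$ in the finite-dimensional space $\mathcal I=\{c_{y^*,y}:y\in Y_\sigma\}$. If $\ip{w}{\cdot}=x^*\circ B$ with $B\in\LG(V_\sigma,X)$, then
\begin{equation}\label{eq:coeff}
\ip{\gamma w}{v}=x^*(\gamma^{-1}Bv)=c_{y^*,TBv}(\gamma).
\end{equation}
So $\T_\sigma(W_\sigma(x^*))\subseteq\mathcal I$, which proves (1).

For (2) we use a device from the theory of collectively compact operators \cite{An}. The maps $c\mapsto\pi(c)x_i$ converge uniformly on bounded subsets of $\mathcal I$. Together with (iii), this gives for each $\eps>0$ a compact set $K\subseteq X$ such that $D_i(B_{Y_\sigma})\subseteq K+\eps B_X$ for $\UU$-almost all $i$. Let $R\in\LG(X,Y_\sigma)$. Since $D_iR\to0$ uniformly on compact sets, we obtain $\lim\|(D_iR)^2\|\leq2\eps\|R\|^2$ for every $\eps$. So the spectral radius of $D_iR$ tends to zero. The ranks are bounded, and therefore $\tr(D_iR)\to0$.

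To compute this trace, note that
\[
D_iRu=\int(y_i^*-y^*)(R\gamma^{-1}u)\,\gamma P_\sigma x_i\,d\gamma\qquad(u\in X).
\]
This is an average of operators of rank at most one, with values in the finite-dimensional space $\Span\Gamma P_\sigma x_i$. Each of them has trace $(y_i^*-y^*)(RP_\sigma x_i)=(y_i^*-y^*)(Rx_i)$. Consequently $(y_i^*-y^*)(Rx_i)\to0$. Taking $R=T\pi(k_n)P_\sigma$ and summing over $\sigma\in\spec k_n$, we get
\[
\lim x^*(\pi(k_n)x_i)=\lim y_i^*(T\pi(k_n)x_i)\geq f(T)-1/n
\]
by (ii).
\end{proof}

The RNP is needed once more, to assemble a vector from its isotypic components. This use of representability is familiar from the study of Riesz sets \cite{LP}.

\begin{lemma}\label{lem:assemble}
Let $(z_n)\subseteq C$ be such that $(P_\sigma z_n)_n$ converges for every $\sigma$. Then there is $z\in C$ with $P_\sigma z=\lim_nP_\sigma z_n$ for every $\sigma$.
\end{lemma}

\begin{proof}
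The limit $\Phi(a)=\lim_n\pi(a)z_n$ exists for trigonometric polynomials, and so for all $a\in L_1(\Gamma)$. By (R1), $\Phi(a)=\int ah$ for some $h\in L_\infty(\Gamma;X)$. For $\beta\in\Gamma$ we have $\Phi(a(\beta^{-1}\cdot))=\beta\Phi(a)$, which gives $h(\beta\gamma)=\beta h(\gamma)$ for almost every $\gamma$. Thus $\gamma\mapsto\gamma^{-1}h(\gamma)$ is a left-invariant element of $L_1(\Gamma;X)$. By uniqueness of Haar measure it is a constant $z$, and so $\Phi(a)=\pi(a)z$. For each kernel $k$ we have $\pi(k)z=\Phi(k)\in C$, whence $z\in C$. Finally, take $a=e_\sigma$.
\end{proof}

\begin{proposition}\label{prop:attain}
Suppose that, for each $\sigma\in\Lambda$, either $X_\sigma$ is reflexive or $\pi(c)x_i$ converges in norm along $\UU$ for all $c\in\T_\sigma(V_\sigma^H)$. Then $T\in\NA^G_C(X,Y)$.
\end{proposition}

\begin{proof}
We have $P_\sigma P_H=\pi(c)$ for $c(\gamma)=\int_He_\sigma(\gamma h^{-1})\,dh$, and this function lies in $\T_\sigma(V_\sigma^H)$. So in both cases $P_\sigma P_Hx_i$ has a weak limit $u_\sigma\in X_\sigma$ along $\UU$. Put
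\[
z_n=w\text{-}\lim_\UU\pi(k_n)P_Hx_i=\sum_{\sigma\in\spec k_n}\pi(k_n)u_\sigma .
\]
Then $z_n\in C$. Since $x^*\circ P_H=x^*$ and $P_H$ commutes with $\pi(k_n)$, Lemma \ref{lem:limit}(2) gives $x^*(z_n)\geq f(T)-1/n$.

For $\sigma\in\Lambda$ we have $P_\sigma z_n=\pi(k_n)u_\sigma\to u_\sigma$ by (i), and for $\sigma\notin\Lambda$ we have $P_\sigma z_n=0$. Lemma \ref{lem:assemble} provides $z\in C$ with $P_\sigma z=u_\sigma$ for $\sigma\in\Lambda$. Hence $\pi(k_n)z=z_n$, and for every $n$
\[
\|Tz\|\geq\|\pi(k_n)Tz\|=\|Tz_n\|\geq x^*(z_n)\geq f(T)-1/n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $T\in\mathcal R$ and $\sigma\in\Lambda$. If $X_\sigma$ is not reflexive, then linearizability and Lemma \ref{lem:transfer} give $V_\sigma^H\subseteq W_\sigma(x^*)$. By Lemma \ref{lem:limit}(1), Proposition \ref{prop:attain} applies. So $\mathcal R\subseteq\NA^G_C(X,Y)$.
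\end{proof}

\section{Consequences of the $G$-Bishop-Phelps property}\label{sec:nec}

We now strengthen the conclusion of Theorem \ref{thm:DDJR}. The new obstruction is already visible on a unit ball and with a finite-dimensional range.

\begin{theorem}\label{thm:nec}
Let $G$ be compact and $X$ be a $G$-Banach space. Suppose that $X_\sigma$ is not reflexive and that $\sigma$ is not weakly linearizable in $X$. Then there are an equivalent invariant norm on $X$, with unit ball $C$, and a finite-dimensional $G$-Banach space $Y$ such that $\NA^G_C(X,Y)$ is not dense in $\LG(X,Y)$.
\end{theorem}

Non-reflexivity enters through a variant of James' triangular systems \cite{Ja}.

\begin{lemma}\label{lem:james}
Let $Z$ be a $G$-Banach space with $Z_\sigma$ not reflexive, and let $0\neq w\in V_\sigma$. There are $\theta>0$, a bounded sequence $(B_n)\subseteq\LG(V_\sigma,Z)$ and $(\psi_k)\subseteq B_{Z^*}$ such that $\psi_k(B_nw)>\theta$ for $n\geq k$ and $\psi_k\circ B_n=0$ for $n<k$.
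\end{lemma}

\begin{proof}
The space $Z_\sigma$ is a quotient of a finite power of $\LG(V_\sigma,Z)$, via $(B_j)\mapsto\sum B_jv_j$ for a basis $(v_j)$ of $V_\sigma$. So $\LG(V_\sigma,Z)$ is not reflexive. Since $\Gamma w$ spans $V_\sigma$, the map $B\mapsto Bw$ is an isomorphism of this space onto a closed subspace $M\subseteq Z$. Choose $z^{**}$ in the weak$^*$ closure of $B_M$ and $\theta$ with $\dist(z^{**},Z)>\theta>0$.

Suppose that $B_n$ and $\psi_n$ have been chosen for $n<k$. By the Hahn-Banach theorem there is $\psi_k\in B_{Z^*}$ that vanishes on the finite-dimensional space $\sum_{n<k}B_nV_\sigma$ and satisfies $z^{**}(\psi_k)>\theta$. Then choose $B_k$ with $B_kw\in B_M$ and $\psi_j(B_kw)>\theta$ for $j\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Write $V=V_\sigma$. Let $x_0$ be a $G$-finite vector at which weak linearizability fails, and put $H=\Gamma_{x_0}$ and $W=W_\sigma(x_0)$. Since $V^\Gamma=0$, we have $x_0\neq0$. The space $W+\g_\sigma W$ is $H$-invariant and does not contain $V^H$. Projecting onto its orthogonal complement, we find a unit vector
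\[
w\in V^H,\qquad w\perp W+\g_\sigma W .
\]

\smallskip\noindent\textbf{Step 1: a matrix model.}
Give $E=\Span\Gamma x_0$ an invariant inner product, and let $\A$ be the $*$-algebra of operators on $E$ spanned by $\Gamma$. The left ideal $\{a\in\A:ax_0=0\}$ has the form $\A(1-p)$ for an orthogonal projection $p\in\A$. Hence $a\mapsto ax_0$ is an equivariant bijection of $\A p$ onto $E$ that takes $p$ to $x_0$.

From now on we identify $E$ with $\A p$ and $x_0$ with $p$. We use the invariant inner product $\ip ab=\tr(b^*a)$ and its norm $\|\cdot\|_2$. The equivariant operators on $\A p$ are the maps $a\mapsto as$ with $s\in p\A p$. Fix an equivariant projection $Q\colon X\to E$, and note that $W=\{Ap:A\in\LG(E,V)\}$.

\smallskip\noindent\textbf{Step 2: a quadratic estimate.}
Put $d(\gamma)=\|(1-p)\gamma p\|_2$. We claim that there is a constant $K_0$ such that
\begin{equation}\label{eq:quad}
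|\ip{\gamma w}{w'}|\leq K_0|w'|\,d(\gamma)^2\qquad(\gamma\in\Gamma,\ w'\in W).
\end{equation}
Both sides are functions on the compact Lie group $\bar\Gamma$, the image of $\Gamma$ in $O(E)\times O(V)$. Let $N=\{\nu\in\bar\Gamma:\nu p=p\nu\}$. The map $\gamma N\mapsto\gamma p\gamma^{-1}$ is a smooth embedding of the compact manifold $\bar\Gamma/N$, and $\|\gamma p\gamma^{-1}-p\|_2^2=2d(\gamma)^2$. So the Riemannian distance from $\gamma$ to $N$ is $O(d(\gamma))$.

If $\nu\in N$, then $\nu p\in p\A p$ is the image of $p$ under an equivariant operator on $E$. It follows that $\nu W=W$. Hence, for $w'\in W$ and $\xi\in\g_\sigma$,
\[
\ip{\nu w}{w'}=0,\qquad \ip{\nu\xi w}{w'}=-\ip{w}{\xi\nu^{-1}w'}=0 .
\]
Thus the smooth function $\gamma\mapsto\ip{\gamma w}{w'}$ vanishes on $N$ together with its differential. Taylor's formula, applied for $w'$ in a basis of $W$, gives \eqref{eq:quad}.

\smallskip\noindent\textbf{Step 3: the construction.}
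Apply Lemma \ref{lem:james} to $Z=\ker Q$ and $w$. Since $\Gamma_p=H$ fixes $w$, compactness provides $\eta>0$ such that
\begin{equation}\label{eq:eta}
\psi_k(B_n\gamma w)\geq\theta/2\quad\text{whenever }n\geq k\text{ and }\|\gamma p-p\|_2\leq3\eta .
\end{equation}
Let $Y$ be $E$ with the invariant norm $\|a\|_Y=\max_\gamma\ip{\gamma a}{p}$, and let $T=Q\colon X\to Y$. Choose $\beta>0$ with $\beta\|T\|\leq(\tr p)/4$, and put
\[
\Omega=\{u\in p\A p:u^*u=p,\ \|u-p\|_2\leq\eta\},
\]
\[
C=\clco\big(\{\gamma(r_nu+B_nw):\gamma\in\Gamma,\ u\in\Omega,\ n\in\N\}\cup\beta B_X\big).
\]
This is the unit ball of an equivalent invariant norm.

\smallskip\noindent\textbf{Step 4: no operator near $T$ attains its supremum.}
Let $S\in\LG(X,Y)$ be close to $T$. On $E$ it is right multiplication by some $s\in p\A p$ close to $p$. Write the polar decomposition in $p\A p$ as $s=vh^2$, with $v^*v=vv^*=p$ and $h\geq0$, and put $\lambda=\tr h^2$. Put also $w_n=(SB_n)^*p\in W$. Since $TB_n=0$, we have $\sup_n|w_n|=O(\|S-T\|)$. So, for all $S$ in a fixed neighborhood of $T$,
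\[
\|v-p\|_2\leq\eta,\qquad h^2\geq p/2,\qquad\beta\|S\|<\lambda,\qquad K_0\sup_n|w_n|\leq1/16 .
\]

Let $\varphi=\ip{S\,\cdot}{p}$. For $u\in\Omega$ we have $\varphi(\gamma u)=\ip{\gamma uvh}{h}$, and both $\gamma uvh$ and $h$ have squared norm $\lambda$. Therefore
\[
\lambda-\varphi(\gamma u)=\tfrac12\|(\gamma uv-p)h\|_2^2\geq\tfrac14\|\gamma uv-p\|_2^2 .
\]
Moreover, $\|\gamma uv-p\|_2\geq\|(1-p)\gamma uv\|_2=d(\gamma)$ and $\varphi(\gamma B_nw)=\ip{\gamma w}{w_n}$. Using \eqref{eq:quad} and $r_n\geq1/2$, we obtain
\begin{equation}\label{eq:top}
\varphi\big(\gamma(r_nu+B_nw)\big)\leq r_n\lambda-\tfrac1{16}\|\gamma uv-p\|_2^2 .
\end{equation}
For $\gamma=1$ and $u=v^*$ the left-hand side equals $r_n\lambda$. As $C$ is invariant, it follows that $\sup_{x\in C}\|Sx\|_Y=\sup\varphi(C)=\lambda$.

Suppose that this supremum is attained. After applying an element of $\Gamma$, we have $c\in C$ with $\varphi(c)=\lambda$. Fix $k$. By \eqref{eq:top} and Lemma \ref{lem:face}, $c$ lies in the closed convex hull of the points $\gamma(r_nu+B_nw)$ with $n\geq k$ and $\|\gamma uv-p\|_2\leq\eta$. For these points,
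\[
\|\gamma p-p\|_2\leq\|p-uv\|_2+\|\gamma uv-p\|_2\leq3\eta.
\]
So \eqref{eq:eta} gives $\psi_k(c-Qc)\geq\theta/2$ for every $k$. But $c-Qc$ belongs to the closed span of the spaces $B_nV$, and $\psi_k\to0$ pointwise on this span. This is a contradiction.
\end{proof}

\section{Characterizations of the $G$-Bishop-Phelps property}\label{sec:char}

\begin{theorem}\label{thm:main}
Let $G$ be a compact group and $X$ be a $G$-Banach space. Consider the following conditions.
\begin{enumerate}
\item $X$ has the RNP, and every $\sigma$ with $X_\sigma$ non-reflexive is linearizable in $X$.
\item $\NA^G_C(X,Y)$ is residual in $\LG(X,Y)$ for all admissible $C$ and all $G$-Banach spaces $Y$.
\item $X$ has the $G$-BP.
\item $X$ has the RNP, and every $\sigma$ with $X_\sigma$ non-reflexive is weakly linearizable in $X$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If the identity component of $G$ is central, all four conditions are equivalent.
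\end{theorem}

\begin{proof}
The first implication is Theorem \ref{thm:suff}, and the second is Baire's theorem. The third follows from Theorems \ref{thm:DDJR} and \ref{thm:nec}. The last assertion follows from Lemma \ref{lem:central}.
\end{proof}

For abelian groups the criterion is arithmetic. A character $\chi\colon G\to\mathbb T$ determines an irreducible real representation $V_\chi\cong V_{\bar\chi}$. Let $\spec X=\{\chi:X_\chi\neq0\}$.

\begin{corollary}\label{cor:abelian}
Let $G$ be compact and abelian. Then $X$ has the $G$-BP if and only if $X$ has the RNP and no $\chi$ with $X_\chi$ non-reflexive is a product of an odd number of elements of $\spec X\setminus\{\chi,\bar\chi\}$, repetitions being allowed.
\end{corollary}

\begin{proof}
Let $x$ be $G$-finite. Since $G$ is abelian, $W_\chi(x)$ is invariant, so it equals $V_\chi$ if $P_\chi x\neq0$. Thus $\chi$ fails to be linearizable exactly when $V_\chi^{\Gamma_x}\neq0$ for some $G$-finite $x$ with $P_\chi x=0$. For such $x$, the set $F=\{\psi:P_\psi x\neq0\}$ is an arbitrary finite subset of $\spec X\setminus\{\chi,\bar\chi\}$ closed under conjugation. The group $\Gamma_x$ is the common kernel of the characters $(g,\omega)\mapsto\omega\psi(g)$, $\psi\in F$. Also, $V_\chi^{\Gamma_x}\neq0$ if and only if $(g,\omega)\mapsto\omega\chi(g)$ is trivial on $\Gamma_x$. By Pontryagin duality, this happens exactly when the latter character is a product of the former ones. The variable $\omega$ forces the number of factors to be odd.
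\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be locally compact. Every $G$-Banach space with the RNP has the $G$-BP if and only if $|G|\leq2$. If $G$ is compact, then every strongly $G$-dentable space has the $G$-BP if and only if $|G|\leq2$.
\end{corollary}

\begin{proof}
If $|G|\leq2$, the arithmetic condition of Corollary \ref{cor:abelian} always holds. The rest follows from Propositions \ref{prop:counter} and \ref{prop:dent}.
\end{proof}

\begin{corollary}\label{cor:reflexive}
A Banach space $X$ is reflexive if and only if it has the $G$-BP for every compact group $G$ and every continuous action of $G$ by linear isometries of an equivalent norm.
\end{corollary}

\begin{proof}
Reflexive spaces satisfy condition (1) of Theorem \ref{thm:main}. If $X$ is not reflexive, renorm it as $\R^2\oplus_1Z$. Let $\mathbb Z_3$ rotate the Euclidean plane and act trivially on $Z$. The trivial character is the cube of a non-trivial one, so Corollary \ref{cor:abelian} applies.
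\end{proof}

Once finite-dimensional summands are allowed, there is an exact characterization for every infinite compact group. Finite groups are already covered by Theorem \ref{thm:main}.

\begin{corollary}\label{cor:stable}
Let $G$ be an infinite compact group and $X$ be a $G$-Banach space. The following are equivalent.
\begin{enumerate}
\item $X\oplus F$ has the $G$-BP for every finite-dimensional $G$-Banach space $F$.
\item $X$ has the RNP and all its isotypic components are reflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (2) passes to $X\oplus F$, so it implies (1). Conversely, (1) implies the RNP. Suppose that some $X_\sigma$ is not reflexive, and let $Z\subseteq L_2(G)$ be the algebraic sum of the isotypic components of type different from $\sigma$. Its closure has finite codimension. So if $\gamma=(g,\omega)$ fixes $Z$ pointwise, then $\gamma-I$ has finite rank on $L_2(G)$.

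If $g\neq1$, choose a nonempty open $O\subseteq G$ with $gO\cap O=\emptyset$. Then $\gamma-I$ is injective on the infinite-dimensional space $L_2(O)$, which is impossible. Hence $g=1$, and then also $\omega=1$. By compactness, there are $z_1,\dots,z_m\in Z$ whose common stabilizer $H$ lies in $\{\gamma:\|\sigma(\gamma)-I\|<1\}$. The projection $P_H$ on $V_\sigma$ is then at distance less than one from $I$, so it equals $I$.

Take $F=\bigoplus_j\Span Gz_j$ and $x=(z_1,\dots,z_m)\in F$. Then $V_\sigma^{\Gamma_x}=V_\sigma$ and $W_\sigma(x)=0$. By Theorem \ref{thm:nec}, $X\oplus F$ fails the $G$-BP.
\end{proof}

No summand is needed if the representations involved are large.

\begin{corollary}\label{cor:large}
If $G$ is compact and $X$ has the $G$-BP, then $X_\sigma$ is reflexive whenever $\dim V_\sigma>4(1+\dim\g_\sigma)$.
\end{corollary}

\begin{proof}
By the principal orbit theorem \cite[Section IV.3]{Br}, some $v\in V_\sigma$ has a stabilizer that acts trivially on the normal space $(\g_\sigma v)^\perp$ to its orbit. Suppose that $X_\sigma$ is not reflexive, and put $x=Bv$ with $0\neq B\in\LG(V_\sigma,X)$. Then $\Gamma_x=\Gamma_v$. Also $W_\sigma(x)\subseteq\mathbb Dv$, where $\mathbb D=\LG(V_\sigma,V_\sigma)$ has dimension at most $4$. Weak linearizability gives $V_\sigma=\g_\sigma v+(\g_\sigma v)^\perp\subseteq\mathbb Dv+\g_\sigma\mathbb Dv$. Now count dimensions.
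\end{proof}

\begin{example}
(a) The Hardy space $H^1$, viewed as a real space with the action of $\mathbb T$ by rotations, has the $\mathbb T$-BP. Indeed, it is a separable dual with finite-dimensional isotypic components.

(b) Let $G$ be compact with $|G|\geq3$, and let $1<p<\infty$. Under translations, $L_p(G;E)$ has the $G$-BP if and only if $E$ is reflexive. One direction is Corollary \ref{cor:reflexive}. For the other, note that the trivial component is $E$. If $a$ is the function from the proof of Proposition \ref{prop:counter} and $0\neq e\in E$, then $x=a\otimes e$ has mean zero and $\Gamma_x\subseteq G\times\{1\}$. So the trivial representation is not weakly linearizable.
\end{example}

\section{Two $O(2)$-Banach spaces}\label{sec:O2}

For a Banach space $M$, let $X_M=M^2\oplus\R\oplus\R$. Let $g\in O(2)$ act on $M^2$ as a matrix, trivially on the next summand, and by $\det g$ on the last one. Give $X_M$ any equivalent invariant norm. Let $J$ be the James-type space obtained by completing $c_{00}$ under
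\[
\|a\|=\sup\Big(\sum_j\Big|\sum_{n\in I_j}a_n\Big|^3\Big)^{1/3},
\]
where the supremum is over finite families of disjoint intervals $I_j\subseteq\N$.

\begin{theorem}\label{thm:O2}
The space $X_{\ell_1}$ has the $O(2)$-BP, and the space $X_J$ does not.
\end{theorem}

The unit vectors $(w_n)$ form a boundedly complete basis of $J$, since successive blocks satisfy a lower $\ell_3$-estimate. So $J$ has the RNP. The functionals $\psi_k(a)=\sum_{n\geq k}a_n$ have norm one, tend to zero pointwise, and satisfy $\psi_k(w_n)=1$ for $n\geq k$. So $J$ is not reflexive. Thus both spaces in the theorem have the RNP and the same multiplicities, and in both the only non-reflexive component belongs to the standard representation $\sigma$ on $\R^2$.

This $\sigma$ is weakly linearizable in $X_M$. Indeed, if $W_\sigma(x)\neq0$, then $W_\sigma(x)+\g_\sigma W_\sigma(x)=\R^2$. If $W_\sigma(x)=0$, then $\Gamma_x\supseteq SO(2)\times\{1\}$, which fixes no nonzero vector of $\R^2$.

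\subsection{The positive half}
The first half of Theorem \ref{thm:O2} is a special case of the next result.

\begin{proposition}\label{prop:l1}
Let $G$ be compact, and let $X$ be the $\ell_1$-sum of a sequence of irreducible representations belonging to finitely many equivalence classes. Then conditions (2), (3) and (4) of Theorem \ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
Assume (4), and use the notation of Section \ref{sec:suff}. The group $G$ acts on $X$ through its image in a finite product of groups $O(V_\sigma)$. Let $\g$ be the Lie algebra of this image; it maps onto each $\g_\sigma$ with $X_\sigma\neq0$. Every $\xi\in\g$ acts boundedly on $X$, and $e^{s\xi}C=C$. Let $\Pi_N$ be the projection onto the summands after the $N$-th one.

\smallskip\noindent\textbf{Claim.} For $\xi\in\g$ and $\eps>0$, let $\mathcal P(\xi,\eps)$ be the set of $T$ such that, for some $N$, we have $\|\Pi_NU(\xi x,y^*)\|\leq\eps$ near the maximum of $T$. This open set is dense.

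Suppose that it misses the closed ball with center $T_0$ and radius $t>0$. Let $T$ be in this ball, $N\in\N$ and $\delta>0$. By \eqref{eq:dual}, there are $(x,y^*)\in\Sigma(T,\delta)$, $y\in B_Y$, and $u^*\in B_{X^*}$ supported on finitely many summands after the $N$-th one, such that $R=R_{u^*,y}$ satisfies $y^*(R\xi x)>\eps$. For $0<s\leq1$,
\begin{align*}
f(T+tR)+f(T-tR)&\geq y^*\big((T+tR)e^{s\xi}x\big)+y^*\big((T-tR)e^{-s\xi}x\big)\\
&\geq2f(T)-2\delta+2st\eps-Ks^2,
\end{align*}
where $K$ depends only on $\xi$, $T_0$ and $t$. Fix $s$ with $Ks\leq t\eps/2$, and take $\delta=st\eps/4$. Then $f(T\pm tR)\geq f(T)+st\eps/2$ for one choice of sign.

Starting from $T_0$, iterate this to obtain $T_{j+1}=T_j\pm tR_j$, choosing $N$ each time so that the contractions $R_j$ are supported on disjoint sets of summands. Since $X$ is an $\ell_1$-sum, $\|T_j-T_0\|\leq t$ for all $j$, so the iteration never stops. But then $f(T_j)\to\infty$, which is absurd. This proves the Claim.

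\smallskip
Let $T\in\mathcal R$ belong to all $\mathcal P(\xi,1/m)$, where $m\in\N$ and $\xi$ runs over a basis of $\g$. Such $T$ form a residual set. Use the notation of Subsection \ref{sub:limit}, and let $\sigma\in\Lambda$ with $X_\sigma$ non-reflexive. For $y\in Y_\sigma$, the sequence $U(\xi x_i,y_i^*)y$ is relatively compact. As in Lemma \ref{lem:limit}, it follows that $\pi(c_{y^*,y})\xi x_i$ converges along $\UU$. By \eqref{eq:coeff}, $\pi(c)\xi x_i$ converges for $c(\gamma)=\ip{\gamma w}{v}$ with $w\in W_\sigma(x^*)$.

Differentiate the identity $\int\ip{\gamma e^{s\xi}w}{v}\gamma x\,d\gamma=\pi(c)e^{-s\xi}x$ at $s=0$. This gives $\pi(c')x=-\pi(c)\xi x$ for $c'(\gamma)=\ip{\gamma\xi w}{v}$. Together with Lemma \ref{lem:limit}(1), we see that $\pi(a)x_i$ converges for all $a\in\T_\sigma(W_\sigma(x^*)+\g_\sigma W_\sigma(x^*))$. By (4) and Lemma \ref{lem:transfer}, this space contains $\T_\sigma(V_\sigma^H)$. Proposition \ref{prop:attain} now yields (2).
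\end{proof}

\subsection{The negative half}
We use L\'epingle's inequality \cite{Le} (see also \cite{PX}). It says that, for $q>2$, the $L_2$-norm of the strong $q$-variation of a finite real martingale is at most a constant times the $L_2$-norm of its last term. For $q=3$ it provides $L>0$ such that
\begin{equation}\label{eq:lep}
\E\Big\|\sum_jd_jw_{n_j}\Big\|^2\leq\frac L2\sum_j\E d_j^2
\end{equation}
for every finite sequence $(d_j)$ of simple real mean-zero martingale differences and all $n_1\leq n_2\leq\cdots$. Put $\kappa=L^{-1/2}$. The next lemma is a directional form of Pisier's martingale renorming \cite{Pi}.

\begin{lemma}\label{lem:renorm}
There are nonempty symmetric sets $K_n\subseteq B_J$ such that, for every $h\in J^*$, the numbers
\[
|h|_n=\sup_{x\in K_n}\big(h(x)^2+\kappa^2h(w_n)^2\big)^{1/2}
\]
are nondecreasing in $n$ and lie between $\|h\|/\sqrt2$ and $\|h\|$.
\end{lemma}

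\begin{proof}
For $x\in J$, let
\[
q_n(x)=\sup\Big\{\E\Big\|x+\sum_jd_jw_{n_j}\Big\|^2-L\sum_j\E d_j^2\Big\},
\]
where $(d_j)$ is as above and $n\leq n_1\leq n_2\leq\cdots$. The functions $q_n$ are convex, even, $2$-homogeneous and nonincreasing in $n$. By \eqref{eq:lep}, $\|x\|^2\leq q_n(x)\leq2\|x\|^2$. So the norms defined by $|h|_n^2=\sup_x(2h(x)-q_n(x))$ are nondecreasing in $n$ and satisfy the stated bounds. It remains to find $K_n$.

Start a martingale with the step $\pm tw_n$, and continue with almost optimal martingales for $x\pm tw_n$. After inserting zero differences, the two continuations use the same indices. This gives
\[
\tfrac12\big(q_n(x+tw_n)+q_n(x-tw_n)\big)\leq q_n(x)+Lt^2\qquad(x\in J,\ t\in\R).
\]
Hence $t\mapsto q_n(x+tw_n)-Lt^2$ is concave, and there is $a(x)\in\R$ with $q_n(x+tw_n)\leq q_n(x)+2a(x)t+Lt^2$ for all $t$. Testing $|h|_n^2$ on $x+tw_n$ and optimizing in $t$, we get
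\[
|h|_n^2\geq2h(x)-q_n(x)+\kappa^2(h(w_n)-a(x))^2\geq2h(x)-q_n(x).
\]
So $|h|_n^2$ is the supremum over $x$ of the middle expression. It follows that $|h|_n^2-\kappa^2h(w_n)^2$ is a supremum of weak$^*$ continuous affine functions of $h$. Being even and $2$-homogeneous, it is the square of a weak$^*$ lower semicontinuous seminorm dominated by $\|h\|$. By the bipolar theorem, this seminorm is the support function of a symmetric set $K_n\subseteq B_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:O2}]
It remains to treat $X_J$. Let $h_0\in J^*$ be the first coordinate functional, and put $K_n^+=\{x\in K_n:h_0(x)\geq1/2\}$ and
\[
C=\clco\{\gamma(r_nx,\,r_n\kappa w_n,\,1,\,1):\gamma\in\Gamma,\ n\geq2,\ x\in K_n^+\}.
\]
Let $Y=X_\R$, normed as the $\ell_1$-sum of the Euclidean plane and two lines. The equivariant operators $X_J\to Y$ are exactly the maps
\[
S(x_1,x_2,a,b)=(h(x_1),h(x_2),\alpha a,\beta b),\qquad h\in J^*,\ \alpha,\beta\in\R .
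\]
Fix $t_0\in(0,\pi/2)$ with $\theta:=\kappa\cos t_0-\sin t_0>0$. Then fix $\eps\in(0,1/4)$ such that
\[
\kappa\eps<(1-\cos t_0)/2,\qquad(1-\eps)^2/2-\kappa^2\eps^2>(1/2+\eps)^2 .
\]
We show that $S\notin\NA^G_C(X_J,Y)$ whenever $\|h-h_0\|<\eps$ and $\alpha,\beta>0$. These operators form a nonempty open set.

For $n\geq2$ we have $|h(w_n)|\leq\eps$, and so $\sup h(K_n)>1/2+\eps$ by Lemma \ref{lem:renorm}. Hence $\sup h(K_n^+)=\sup h(K_n)$. Put $\lambda=\lim_n|h|_n\geq1/2$. Then $0\leq h\leq\lambda$ on $K_n^+$, and
\[
\mu:=\sup_{z\in C}\|Sz\|=\sup_{n\geq2}r_n|h|_n+\alpha+\beta=\lambda+\alpha+\beta .
\]
Suppose that the supremum is attained at $c=(c_1,c_2,a,b)$. The group $\Gamma$ realizes all sign changes of $(a,b)$, and rotations fix $(a,b)$. So we may assume that $\varphi(c)=\mu$, where $\varphi(x_1,x_2,a,b)=h(x_1)+\alpha a+\beta b$.

Consider the value of $\varphi$ at a generator of $C$. It is always at most $r_n\lambda+\alpha+\beta$. If $\gamma\notin SO(2)\times\{1\}$, it is at most $\mu-2\min\{\alpha,\beta\}$. If $\gamma$ is the rotation by $t\in[-\pi,\pi]$ and $|t|\geq t_0$, it equals
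\[
r_n\big(h(x)\cos t-\kappa h(w_n)\sin t\big)+\alpha+\beta\leq\lambda\cos t_0+\kappa\eps+\alpha+\beta<\mu .
\]
By Lemma \ref{lem:face}, for every $k\geq2$ the point $c$ lies in the closed convex hull of the generators for which $n\geq k$ and $\gamma$ is a rotation by an angle $|t|<t_0$. The second coordinate of such a generator is $r_n(x\sin t+\kappa w_n\cos t)$, and $\psi_k$ is at least $\theta/2$ on it. Thus $\psi_k(c_2)\geq\theta/2$ for all $k\geq2$. This contradicts $\psi_k(c_2)\to0$.
\end{proof}

\section{Summary of the results}\label{sec:summary}

For every compact group $G$, with (1) and (4) as in Theorem \ref{thm:main}, we have
\begin{gather*}
\text{reflexivity}\ \Rightarrow\ \text{RNP and all $X_\sigma$ reflexive}\ \Rightarrow\ (1)\ \Rightarrow\ G\text{-BP},\\
G\text{-BP}\ \Rightarrow\ (4)\ \Rightarrow\ \text{RNP}\ \Leftrightarrow\ \text{strong $G$-dentability}.
\end{gather*}
The RNP implies the $G$-BP only when $|G|\leq2$. This settles, in the negative, the two questions about the $G$-BP in \cite[Section 8]{DDJR}.

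Conditions (1) and (4) are equivalent when the identity component is central. By Theorem \ref{thm:O2}, for $O(2)$ condition (1) is not necessary and condition (4) is not sufficient. Theorem \ref{thm:main} therefore leaves one case undecided: the case where (4) holds but some non-reflexive component has a type that is not linearizable. Such a type has dimension at most $4(1+\dim\g_\sigma)$, by the proof of Corollary \ref{cor:large}. In this case the answer depends on the geometry of the component beyond the RNP and reflexivity, and we do not have a general criterion.

\begin{problem}
Describe the Banach spaces $M$ for which $X_M$ has the $O(2)$-BP. This class contains $\ell_1$ and all reflexive spaces, and it is strictly contained in the class of spaces with the RNP.
\end{problem}

\end{document}
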